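\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fc}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ddc}{dd^c}

\title{Directed harmonic currents and pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a holomorphic foliation by curves on $\P^n$, $n\geq 2$, with hyperbolic singularities and no proper invariant algebraic subvariety of positive dimension. We prove that its directed harmonic currents give no mass to pluripolar sets, in a uniform way. This follows from two results. On any compact K\"ahler manifold, and for arbitrary singularities, a harmonic current charging a pluripolar set forces the existence of an invariant positive closed current of some dimension. For the foliations above there are no such closed currents. As an application, every leaf of a generic foliation satisfies a Bernstein--Walsh inequality and seldom visits small neighborhoods of a compact pluripolar set.
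\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary: 37F75, 32U40; Secondary: 32W20, 32M25.

\section{Introduction}\label{Intro}

The study of how a directed harmonic current distributes its mass began with Forn\ae ss and Sibony \cite{FS2}, who showed that for a generic foliation of $\P^2$ no leaf has positive mass. Nguy\^en treated the singular points, first in dimension $2$ \cite{N1} and then in all dimensions \cite{N2}. Their results can be summarized as follows.

\begin{theorem}\label{thm_known}{\rm (Forn\ae ss--Sibony \cite{FS2}, Nguy\^en \cite{N1,N2})}
Let $\Fc$ be a foliation by curves on $\P^n$ with only hyperbolic singularities and no invariant algebraic curve. Then a harmonic current directed by $\Fc$ charges no leaf, and all its Lelong numbers are zero.
\end{theorem}

Dinh and Wu \cite{DW} showed that the local estimate of \cite{N1} is sharp, and Chen \cite{Chen} studied non-hyperbolic singularities. Siu's theorem has recently been extended to positive $\ddc$-closed currents in \cite{DNN}.

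Lelong numbers only detect concentration at points and along curves. Theorem \ref{thm_known} leaves open, for example, whether a harmonic current in $\P^3$ can charge a piece of a transcendental surface. The natural class of small sets in complex analysis is that of pluripolar sets. It contains the leaves and all countable unions of proper local analytic sets. Our main result shows that for a generic foliation all these sets are negligible. We write $\omega$ for the Fubini--Study form and $\|T\|_A$ for the mass of $T\wedge\omega$ on a set $A$.

\begin{theorem}\label{thm_main}{\rm (Main Theorem).}
Let $\Fc$ be a foliation by curves on $\P^n$, $n\geq2$, with only hyperbolic singularities. Assume that $\Fc$ has no invariant algebraic subvariety of dimension $1\leq p\leq n-1$. Then the harmonic currents directed by $\Fc$ give no mass to pluripolar sets. More precisely,
\begin{equation}\label{eq_main}
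\lim_{\ell\to\infty}\ \sup_{T,u}\ \|T\|_{\{u<-\ell\}}=0,
\end{equation}
where $T$ runs over the directed harmonic currents of mass $1$ and $u$ over the $\omega$-psh functions with $\max u=0$.
\end{theorem}

The assumption on subvarieties is necessary, because the closure of any leaf carries a harmonic current (Lemma \ref{lem_Nev}). On surfaces, statements of this kind are within reach of the energy theory of \cite{FS1,DNS2}. That theory uses that $T$ has bidegree $(1,1)$, so the main novelty here is the case $n\geq3$.

The proof has two parts. The first needs no assumption on the singularities. Invariant closed currents (Definition \ref{def_currents}) are allowed to have any bidimension $(p,p)$ with $1\leq p\leq n-1$.

\begin{theorem}\label{thm_dichotomy}
Let $\Fc$ be a foliation by curves, with singular set $E$, on a compact K\"ahler manifold $(X,\omega)$. Assume that $\Fc$ has no nonzero invariant closed current. Then directed harmonic currents give no mass to pluripolar sets. Moreover, with $T$ and $u$ as in \eqref{eq_main},
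$$\lim_{\ell\to\infty}\ \sup_{T,u}\ \|T\|_{Y\cap\{u<-\ell\}}=0$$
for every compact set $Y\subset X\setminus E$. If $E$ is finite, this also holds for $Y=X$.
\end{theorem}

The second part extends to all $p$ a theorem of Brunella \cite{Brunella} for $p=1$.

\begin{theorem}\label{thm_closed}
Let $\Fc$ be a foliation by curves on a projective manifold $X$, with only hyperbolic singularities. Assume that $\det N_\Fc$ is ample and that every leaf is Zariski dense. Then $\Fc$ has no nonzero invariant closed current.
\end{theorem}

To prove Theorem \ref{thm_dichotomy} we solve a Monge--Amp\`ere equation whose right-hand side is a regularization of $T\wedge\omega$. This follows the mass concentration method of Demailly \cite{D2}; a related use of $\ddc$-closed data is due to Chiose \cite{Chiose}. Since $T$ is harmonic, the solution has bounded Laplacian along the leaves, in an averaged sense, on a set carrying a definite part of its Monge--Amp\`ere mass. We detect this set by applying Kiselman's Legendre transform \cite{Kiselman} along the leaves. The transform provides cut-off functions of small energy, and with them we extract an invariant closed current from a suitable power of a K\"ahler form. Theorem \ref{thm_closed} rests, as in \cite{Brunella}, on Bott's vanishing theorem \cite{BB}. The additional ingredient is an estimate of Lelong numbers at a hyperbolic singularity for currents of any dimension.

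\begin{corollary}\label{cor_generic}
Let $n,d\geq2$. Among the foliations by curves of degree $d$ on $\P^n$ there is an open set of full measure whose members satisfy \eqref{eq_main}. For each of them there is a constant $C$ such that
\begin{equation}\label{eq_BW}
\max_{\P^n}\|P\|\leq C^{\deg P}\,\sup_{L}\|P\|
\end{equation}
for every leaf $L$ and every homogeneous polynomial $P$, where $\|P\|([x]):=|P(x)|/\|x\|^{\deg P}$. No leaf has pluripolar closure.
\end{corollary}

We also apply \eqref{eq_main} to the recurrence problem raised in \cite{N1}. The target may now be any compact pluripolar set, and the conclusion holds for every leaf (Theorem \ref{thm_visibility}).

Section \ref{Background} fixes the notation and recalls the tools. The estimates are proved in Section \ref{Estimates} and the theorems in Section \ref{Proofs}. Section \ref{Application} deals with recurrence and ends with some questions.

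\section{Background}\label{Background}

Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq2$, with a K\"ahler form $\omega$ normalized by $\int\omega^n=1$. We put $\ddc={i\over\pi}\partial\overline\partial$. A quasi-psh function $u$ is {\it $A\omega$-psh} if $A\omega+\ddc u\geq0$. There is a constant $c$ such that
\begin{equation}\label{eq_L1}
\int_X|u|\,\omega^n\leq c\qquad\text{for all $\omega$-psh $u$ with }\max u=0,
\end{equation}
and every locally pluripolar set lies in $\{u=-\infty\}$ for such a function $u$ \cite{GZ}. Every $\omega$-psh function is a decreasing limit of smooth ones \cite{D1,BK}.

A {\it foliation by curves} $\Fc$ is given by local holomorphic vector fields $v$ which differ by nonvanishing holomorphic factors, and whose zero set $E$ has codimension at least $2$. They generate a line bundle $T_\Fc$, and $\det N_\Fc:=(K_X\otimes T_\Fc)^{-1}$. In degree $d$ on $\P^n$ we have $\det N_\Fc=\mathcal O(n+d)$. The leaf through $a\notin E$ is denoted by $L_a$. As in \cite{N1,N2}, a singular point is {\it hyperbolic} if in suitable coordinates on $(2\D)^n$ the foliation is generated by
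\begin{equation}\label{eq_linear}
v=\sum\lambda_iz_i{\partial\over\partial z_i},\qquad \lambda_i\neq0,\quad\lambda_i/\lambda_j\notin\R\ \text{ for } i\neq j.
\end{equation}

Let $\B_r$ be the ball of center $0$ and radius $r$ in $\C^n$. A {\it flow box} is a chart $x=(z,y)\in\C\times\C^{n-1}$, defined near $\overline\B_5$, in which $\Fc$ is generated by $\partial/\partial z$. In a flow box, $\rho$ denotes a smooth potential of $\omega$, and
$$\beta:=\ddc\|x\|^2,\qquad\beta':=\ddc\|y\|^2,\qquad M_ru(z,y):={1\over2\pi}\int_0^{2\pi}u(z+re^{i\theta},y)\,d\theta.$$

\begin{definition}\label{def_currents}\rm
We regard currents as forms with distribution coefficients, and write $i_v$ for the contraction with a local generator $v$ of $\Fc$.
\begin{enumerate}
\item[(i)] A {\it directed harmonic current} is a positive $\ddc$-closed current $T$ of bidimension $(1,1)$ on $X$, without mass on $E$, such that $i_vT=0$.
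\item[(ii)] An {\it invariant closed current} is a positive closed current $S$ of bidimension $(p,p)$ on $X$, $1\leq p\leq n-1$, without mass on $E$, such that $i_vS=0$.
\end{enumerate}
\end{definition}

When $E$ is finite, (i) agrees with the definition used in \cite{N1}; see \cite[Section 2]{N2}. On the part $\{|z|<4,\ \|y\|<2\}$ of a flow box we have \cite{DNS1}
\begin{equation}\label{eq_dec}
T=\int h_y\,[P_y]\,d\nu(y),
\end{equation}
where $\nu$ is a positive measure and $h_y$ is a positive harmonic function on the plaque $P_y$. By Skoda's monotonicity theorem \cite{Skoda},
\begin{equation}\label{eq_Skoda}
\|T\|_{B(a,r)}\leq c\,r^2\|T\|_X
\end{equation}
for every positive $\ddc$-closed current of bidimension $(1,1)$.

If $S$ is as in (ii), then also $i_{\bar v}S=0$, and the Lie derivatives of $S$ along $v$ and $\bar v$ vanish. So on a domain where $v=\partial/\partial z$ and the slices $\{y={\rm const}\}$ are connected, $S$ is the pull-back of a positive closed current $S'$ of bidimension $(p-1,p-1)$ in the variable $y$. In particular the Lelong number $\mathcal L(S,\cdot)$ is constant on each leaf. If it vanishes at $(z,y)$, then $\mathcal L(S',y)=0$.

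We need two facts on Monge--Amp\`ere operators; see \cite{BT} and \cite[Chapter III]{D3}. Let $R$ be a positive closed current of bidimension $(k,k)$ on an open subset of $\C^n$. First, if $\varphi_1,\varphi_2$ are continuous and psh near the closure of a relatively compact open set $O$, and $\varphi_1>\varphi_2$ on $\partial O$, then
\begin{equation}\label{eq_CP}
\int_{O\cap\{\varphi_1<\varphi_2\}}(\ddc\varphi_2)^k\wedge R\leq\int_O(\ddc\varphi_1)^k\wedge R.
\end{equation}
This is Stokes' formula applied to $\max(\varphi_1,\varphi_2)$. Second, let $\varphi$ be psh, with $e^\varphi$ continuous and $\varphi-\log\|z\|$ bounded. Put $\mathcal L(R,\varphi,r):=\int_{\{\varphi<r\}}R\wedge(\ddc\varphi)^k$ whenever $\{\varphi<r\}$ is relatively compact. This quantity decreases to $\mathcal L(R,0)$ as $r\searrow-\infty$, and for $\chi$ convex and increasing
\begin{equation}\label{eq_Dem}
\int_{\{\varphi<r\}}R\wedge(\ddc\chi\circ\varphi)^k=\chi'(r-0)^k\,\mathcal L(R,\varphi,r).
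\end{equation}

The letters $A,c,c_1,\ldots$ denote constants $\geq1$ which may change from line to line. Unless otherwise stated they depend only on $X,\omega,\Fc$ and the charts in use.

\section{Main estimates}\label{Estimates}

We start with a standard gluing procedure, cf.\ \cite{D1,Richberg}.

\begin{lemma}\label{lem_glue}
Let $(U_\alpha)$ be a finite open cover of $X$. Let $u_\alpha$ be continuous $2\omega$-psh functions on $U_\alpha$ with $|u_\alpha-u_{\alpha'}|\leq c_1$ on the overlaps. Then there is a smooth $A\omega$-psh function $u$ on $X$ with $u_\alpha\leq u\leq u_\alpha+c$ on $U_\alpha$. The constants $A,c$ depend only on $c_1$ and the cover.
\end{lemma}

\begin{proof}
Choose smooth functions $0\leq\theta_\alpha\leq1$ with compact support in $U_\alpha$ such that the sets $\{\theta_\alpha=1\}$ cover $X$. Put
$$u_0(x):=\max_{\alpha:\ x\in U_\alpha}\big(u_\alpha(x)+(c_1+1)\theta_\alpha(x)\big).$$
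An index with $\theta_\alpha(x)=0$ never realizes the maximum. Hence $u_0$ is continuous and $(A-1)\omega$-psh for a uniform $A$, and $u_\alpha\leq u_0\leq u_\alpha+2c_1+1$. Richberg's theorem \cite{Richberg} gives a smooth $A\omega$-psh function $u$ with $u_0\leq u\leq u_0+1$.
\end{proof}

Fix a flow box. For a function or a measure in this chart, the subscript $\epsilon$ denotes convolution with the uniform probability measure on $\B_\epsilon$.

\begin{lemma}\label{lem_conv}
There are $A,c$ and $\epsilon_0>0$ with the following property. For every continuous $\omega$-psh function $w$ on $X$ and $0<\epsilon<\epsilon_0$, there is a smooth $A\omega$-psh function $w^\sharp$ on $X$ with $|w^\sharp-w_\epsilon|\leq c$ on $\B_3$.
\end{lemma}

\begin{proof}
We may assume $\max w=0$. Cover $X$ by finitely many balls $U_\alpha$, one of which is $\B_3$, each relatively compact in a chart where $\omega$ has a potential $\rho_\alpha$. Fix a small $r_0>0$. For $x\in U_\alpha$ and $r\leq2r_0$ put
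$$m_\alpha(x,r):=\max_{\|h\|\leq r}(w+\rho_\alpha)(x+h).$$
This function is continuous and psh in $x$, and convex increasing in $\log r$. By \eqref{eq_L1}, $m_\alpha(x,r_0)\geq-c$, so $m_\alpha(x,2r_0)-m_\alpha(x,r_0)\leq c$. By convexity,
\begin{equation}\label{eq_slope}
m_\alpha(x,r')\leq m_\alpha(x,r)+c\log(r'/r)\qquad\text{for } r\leq r'\leq r_0.
\end{equation}
The changes of charts are bi-Lipschitz. So \eqref{eq_slope} shows that the $\omega$-psh functions $m_\alpha(\cdot,\epsilon)-\rho_\alpha$ differ by at most a uniform constant. Let $w^\sharp$ be obtained from them by Lemma \ref{lem_glue}.

It remains to compare $m(x,\epsilon)$ with the mean of $\psi:=w+\rho$ on $B(x,\epsilon)$, for $x\in\B_3$. Let $x'\in\overline B(x,\epsilon)$ satisfy $\psi(x')=m(x,\epsilon)$. The function $m(x,3\epsilon)-\psi$ is nonnegative and superharmonic on $B(x',2\epsilon)$, and it is at most $c$ at $x'$ by \eqref{eq_slope}. Its mean on $B(x,\epsilon)\subset B(x',2\epsilon)$ is therefore at most $4^nc$. Thus $m(x,\epsilon)-4^nc\leq\psi_\epsilon(x)\leq m(x,\epsilon)$.
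\end{proof}

The harmonicity of $T$ enters through the next estimate. What matters is that it is independent of $\epsilon$.

\begin{proposition}\label{prop_flat}
Let $T$ be a directed harmonic current of mass $1$ and let $\mu$ be the restriction of $T\wedge\omega$ to $\B_1$. For every continuous $\omega$-psh function $w$ on $X$ and $0<\epsilon<\epsilon_0$,
$$\int|M_1w-w|\,d\mu_\epsilon\leq c.$$
\end{proposition}

\begin{proof}
Since $w+\rho$ is psh, $M_1w-w\geq-c$. So it suffices to bound the integral without the absolute value. Put $\psi:=w^\sharp+A\rho$. As $M_1$ commutes with convolution, Lemma \ref{lem_conv} gives
$$\int(M_1w-w)\,d\mu_\epsilon=\int(M_1w_\epsilon-w_\epsilon)\,d\mu\leq\int(M_1\psi-\psi)\,d\mu+c.$$
By Jensen's formula,
$$(M_1\psi-\psi)(z,y)=\int_{|z'-z|<1}\log{1\over|z'-z|}\ \ddc\psi|_{P_y}(z').$$
The area integral of this function over $|z|<1$ is at most $c\int_{P_y\cap\{|z|<2\}}\ddc\psi$. By Harnack's inequality, $h_y$ is comparable with $h_y(0)$ on $\{|z|\leq2\}$. Hence, by \eqref{eq_dec},
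$$\int(M_1\psi-\psi)\,d\mu\leq c\int_XT\wedge(A\omega+\ddc w^\sharp)=cA,$$
where the equality holds because $\ddc T=0$.
\end{proof}

Next we regularize along the leaves. The construction is global and is valid across $E$.

\begin{proposition}\label{prop_Kis}
There is a constant $A$ such that to every continuous $2\omega$-psh function $f$ on $X$ one can associate a smooth $A\omega$-psh function $\widehat f\geq f$ with the following properties. In every flow box, with a constant $c$ independent of $f$, we have for $x\in\overline\B_3$:

\noindent 1) $\widehat f(x)\leq M_1f(x)+c$;

\noindent 2) $M_r\widehat f(x)\leq\widehat f(x)+c$ whenever $0<r\leq\exp\big(f(x)-\widehat f(x)-c\big)$.
\end{proposition}

\begin{proof}
Cover $X$ by finitely many balls $U_\alpha$, each relatively compact in a chart on which $\Fc$ has a generator $v_\alpha$, with local flow $\Phi^\alpha_\tau$, and $\omega$ has a potential $\rho_\alpha$. For $x\in U_\alpha$ and small $r$ put
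$$m_\alpha(x,r):={1\over2\pi}\int_0^{2\pi}(f+2\rho_\alpha)\big(\Phi^\alpha_{re^{i\theta}}(x)\big)\,d\theta-2\rho_\alpha(x).$$
This is increasing in $r$ and at least $f(x)$.

Let $x\in U_\alpha\cap U_{\alpha'}$. Since $v_\alpha$ is a holomorphic multiple of $v_{\alpha'}$, we have $\Phi^\alpha_\tau(x)=\Phi^{\alpha'}_{\sigma(\tau)}(x)$ for small $\tau$, where $\sigma$ is holomorphic and $|\sigma(\tau)|\leq c_1|\tau|$. Majorize the subharmonic function $\sigma\mapsto(f+2\rho_{\alpha'})(\Phi^{\alpha'}_\sigma(x))$ on $|\sigma|\leq r$ by its Poisson integral. This gives
\begin{equation}\label{eq_sub}
m_\alpha(x,r/c_1)\leq m_{\alpha'}(x,r)+c\qquad\text{for } r\leq r_0,
\end{equation}
with a uniform $r_0\in(0,1)$. Define
$$f_\alpha(x):=\inf_{0<r<r_0}\big(m_\alpha(x,r)+\log(1/r)\big)\geq f(x).$$
This function is continuous, because $m_\alpha$ is continuous and bounded. The function $m_\alpha(x,|e^\zeta|)+2\rho_\alpha(x)-{\rm Re}\,\zeta$ is psh in $(x,\zeta)$ and independent of ${\rm Im}\,\zeta$. By Kiselman's minimum principle \cite{Kiselman} its infimum over ${\rm Re}\,\zeta<\log r_0$ is psh, so $f_\alpha$ is $2\omega$-psh. By \eqref{eq_sub}, $|f_\alpha-f_{\alpha'}|\leq c$. Let $\widehat f$ be given by Lemma \ref{lem_glue}.

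The comparison \eqref{eq_sub} also holds, in both directions, between $v_\alpha$ and the generator $\partial/\partial z$ of a flow box. By monotonicity in $r$, changing the upper bound for $r$ changes the infimum by a bounded amount. So, with $\psi:=f+2\rho$ and $\widehat\psi:=\widehat f+2\rho$,
\begin{equation}\label{eq_Leg}
\Big|\widehat\psi-\inf_{0<r\leq1}\big(M_r\psi+\log(1/r)\big)\Big|\leq c\qquad\text{on }\B_4.
\end{equation}
Taking $r=1$ gives Part 1).

For Part 2), choose $R\in(0,1]$ with $M_R\psi(x)+\log(1/R)\leq\widehat\psi(x)+c$. Since $M_R\psi\geq\psi$, we get $R/2\geq\exp(f(x)-\widehat f(x)-c)$. Let $r\leq R/2$. Majorizing $\psi$ by its Poisson integral on the disc of radius $R$ in the plaque, we see that $M_rM_{R/2}\psi(x)\leq M_R\psi(x)$. Then \eqref{eq_Leg} yields
$$M_r\widehat\psi(x)\leq M_rM_{R/2}\psi(x)+\log(2/R)+c\leq M_R\psi(x)+\log(1/R)+c\leq\widehat\psi(x)+c.$$
As $\rho$ is bounded, Part 2) follows.
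\end{proof}

We come to the central estimate. For a K\"ahler form $\Theta$, the measure $\Theta^q\wedge\beta'^{\,n-q}$ records the part of $\Theta^q$ that involves the leaf direction. We bound it by a lower power of $\Theta$.

\begin{proposition}\label{prop_tangent}
Let $w\leq V$ be smooth $A\omega$-psh functions on $X$, and put
$$g:=V-w,\qquad\Theta:=(2A+1)\omega+\ddc(w+V).$$
Assume that in a flow box, for some $c_0\geq1$,
\begin{equation}\label{eq_H}
M_rV(x)\leq V(x)+c_0\qquad\text{for } x\in\overline\B_3,\quad 0<r\leq e^{-g(x)-c_0}.
\end{equation}
Then for every $s\geq1$ there are $s'$ and $C$, depending only on $s,A,c_0$ and the flow box, such that for $1\leq q\leq n$
$$\int_{\B_1\cap\{g\leq s\}}\Theta^q\wedge\beta'^{\,n-q}\leq C\int_{\B_3\cap\{g\leq s'\}}\Theta^{q-1}\wedge\omega^{n-q+1}.$$
\end{proposition}

\begin{proof}
The constants implicit in $\lesssim$ have the same dependence as $C$. Add $A\rho$ to both $w$ and $V$, and increase $c_0$. Then $w,V$ are psh in the flow box, $g$ is unchanged, \eqref{eq_H} still holds, and $\Theta=\omega+\ddc(w+V)$. Since
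$$\Theta^q\leq(\ddc(w+V))^q+q\,\omega\wedge\Theta^{q-1},$$
it suffices to estimate
$$I:=\int_{\B_1\cap\{g\leq s\}}(\ddc\varphi_2)^q\wedge\beta'^{\,n-q},\qquad\text{where }\varphi_2:={w+V\over2}.$$
Put $\kappa:=s+c_0$, $s':=15\kappa$, $\delta:={1\over2}e^{-s'-c_0}$, and
$$O_1:=\B_2\cap\{g<5\kappa\},\qquad O_2:=\B_3\cap\{g<s'\}.$$
Let $\widetilde V$ be the convolution of $V$, in the variable $z$ only, with a smooth radial probability density which is supported in $|z|\leq\delta$ and bounded by $\delta^{-2}$. It is psh. At a point of $\overline O_2$, \eqref{eq_H} applies for all $r\leq2\delta$. By Jensen's formula, the mass of $\ddc V$ on the disc of radius $\delta$ around this point in its plaque is at most $c_0/\log2$. Therefore
\begin{equation}\label{eq_tilde}
V\leq\widetilde V\leq V+c_0\quad\text{and}\quad\widetilde V_{z\bar z}\lesssim1\qquad\text{on }\overline O_2.
\end{equation}

\noindent{\bf Step 1.} Put $\varphi_1:=\widetilde V+\kappa(\|x\|^2-2)$. Then
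$$\varphi_1-\varphi_2=(\widetilde V-V)+g/2+\kappa(\|x\|^2-2).$$
On $\B_1\cap\{g\leq s\}$ this is at most $c_0+s/2-\kappa<0$. On $\partial O_1$ we have $\|x\|=2$ or $g=5\kappa$, and it is positive. By \eqref{eq_CP},
$$I\leq\int_{O_1}(\ddc\varphi_1)^q\wedge\beta'^{\,n-q}.$$

\noindent{\bf Step 2.} Up to a constant, the density of $(\ddc\varphi_1)^q\wedge\beta'^{\,n-q}$ is the sum of those principal $q\times q$ minors of the complex Hessian of $\varphi_1$ which contain the index of $z$. The Hessian is positive semi-definite, so each such minor is at most $(\varphi_1)_{z\bar z}$ times a principal minor of order $q-1$. By \eqref{eq_tilde},
$$I\lesssim\int_{O_1}(\ddc\varphi_1)^{q-1}\wedge\beta^{n-q+1}.$$

\noindent{\bf Step 3.} The function $\xi:=g/s'+\|x\|^2/9$ is smaller than $7/9$ on $O_1$ and at least $1$ on $\partial O_2$. With $\Lambda:=10c_0$, consider the psh functions
$$\psi_1:=V+\kappa(\|x\|^2-2)+\Lambda\Big({V\over s'}+{\|x\|^2-8\over9}\Big),\qquad\psi_2:=\varphi_1+{\Lambda w\over s'}.$$
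We have $\psi_1-\psi_2=V-\widetilde V+\Lambda(\xi-8/9)$. By \eqref{eq_tilde} this is negative on $O_1$ and positive on $\partial O_2$. Moreover $\ddc\varphi_1\leq\ddc\psi_2$ and $\ddc\psi_1\lesssim\Theta$. A second application of \eqref{eq_CP} gives
$$I\lesssim\int_{O_2}(\ddc\psi_1)^{q-1}\wedge\beta^{n-q+1}\lesssim\int_{O_2}\Theta^{q-1}\wedge\omega^{n-q+1},$$
as required.
\end{proof}

The last estimate concerns closed currents near a singular point. It is independent of the preceding ones.

\begin{proposition}\label{prop_Lelong}
Let $v$ be as in \eqref{eq_linear}. Let $S$ be a positive closed current of bidimension $(p,p)$ on $(2\D)^n$, $1\leq p\leq n-1$, with $i_vS=0$. If the Lelong numbers of $S$ vanish outside $0$, then $\mathcal L(S,0)=0$.
\end{proposition}

\begin{proof}
For $\ell\geq1$ and $z\in\D^n$ put
$$t_\ell(z):=(|z_i|^{1/\ell})_{i}\in[0,1]^n,\qquad f_\ell(z):=\ell\sum_i|z_i|^{1/\ell},\qquad\sigma_\ell:=S\wedge(\ddc f_\ell)^p.$$
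We have $f_\ell=\ell e^{\varphi/\ell}$ with $\varphi:=\ell\log\sum|z_i|^{1/\ell}$. By \eqref{eq_Dem}, for $0<b<1$,
$$\sigma_\ell\Big\{\sum|z_i|^{1/\ell}<b\Big\}=b^p\,\mathcal L(S,\varphi,\ell\log b).$$
Let $\Sigma:=\{t\in[0,1]^n:\ 1/4\leq\sum t_i\leq1/2\}$. Since $\mathcal L(S,\varphi,\cdot)$ is increasing,
$$\sigma_\ell\{t_\ell\in\Sigma\}\geq(2^{-p}-4^{-p})\,\mathcal L(S,0)\qquad\text{for all }\ell.$$
As $\Sigma$ is compact, it suffices to show that each $t^0\in\Sigma$ has a neighborhood $W$ such that $\sigma_\ell\{t_\ell\in W\}\to0$ as $\ell\to\infty$.

\noindent{\bf Step 1: flowing to a separatrix.} The set
$$\{\tau\in\C:\ t^0_i|e^{\lambda_i\tau}|\leq1\text{ for all } i\}$$
is an intersection of half-planes, one for each $i$ with $t_i^0>0$. It contains $0$ in its interior, and the boundary lines are pairwise non-parallel. So it has a boundary point $\tau_0$ lying on exactly one of these lines. Thus there are an index $j$ and $\theta\in(0,1)$ with
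$$t^0_j|e^{\lambda_j\tau_0}|=1,\qquad t^0_i|e^{\lambda_i\tau_0}|<\theta\quad\text{for } i\neq j.$$
For $\tau\in\C$ and $y=(y_i)_{i\neq j}\in\D^{n-1}$ put $\Psi(\tau,y):=(e^{-\lambda_i\tau}y_i)_{1\leq i\leq n}$, with the convention $y_j=1$. This is a local biholomorphism sending $\partial/\partial\tau$ to $-v$. The slices $\{y={\rm const}\}$ of $\Psi^{-1}((2\D)^n)$ are convex and contain $\tau=0$. Hence $\Psi^*S$ is the pull-back of a positive closed current $S'$ on $\D^{n-1}$. Since $\Psi(0,0)\neq0$, we have $\mathcal L(S',0)=0$. For $\eta>0$ let
$$Q_\ell:=\big\{|{\rm Re}\,\lambda_j(\tau-\ell\tau_0)|<\eta\ell,\ \ |{\rm Im}\,\lambda_j(\tau-\ell\tau_0)|<4\big\},\qquad\Delta_\ell:=(\theta^\ell\D)^{n-1}.$$
If $t_\ell(z)$ is close to $t^0$, the equation $e^{\lambda_j\tau}z_j=1$ has a solution $\tau\in Q_\ell$. For $i\neq j$ the numbers $y_i:=e^{\lambda_i\tau}z_i$ satisfy $|y_i|^{1/\ell}=|z_i|^{1/\ell}|e^{\lambda_i\tau/\ell}|$, and $|\tau/\ell-\tau_0|\leq(\eta+4/\ell)/|\lambda_j|$. So we can fix $\eta$ and $W$ such that
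$$\{t_\ell\in W\}\subset\Psi(Q_\ell\times\Delta_\ell)\qquad\text{for all large }\ell.$$

\noindent{\bf Step 2: reduction to $S'$.} Put $f'_\ell(y):=\ell\sum_{i\neq j}|y_i|^{1/\ell}$. For $h=e^{-\lambda_i\tau}y_i$ we have
$$\ddc\big(\ell|h|^{1/\ell}\big)={|h|^{1/\ell}\over4\pi\ell}\ \sqrt{-1}\,\gamma\wedge\overline\gamma,\qquad\gamma:={dy_i\over y_i}-\lambda_i\,d\tau.$$
There is no singular part on $\{y_i=0\}$, since the potential is locally bounded. As $|\tau|/\ell$ is bounded on $Q_\ell$, it follows that on $Q_\ell\times\Delta_\ell$
$$\ddc(f_\ell\circ\Psi)\leq c\,\ddc\big(f'_\ell(y)+|\tau|^2/\ell\big),$$
with $c$ independent of $\ell$. The difference of the two potentials is continuous and psh, so by multilinearity the inequality passes to the products with $S'$. Now $S'$ has bidimension $(p-1,p-1)$ in $y$, and the area of $Q_\ell$ is $O(\ell)$. We obtain
$$\sigma_\ell\{t_\ell\in W\}\leq c\int_{\Delta_\ell}S'\wedge(\ddc f'_\ell)^{p-1}.$$

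\noindent{\bf Step 3: conclusion.} Fix $\theta'\in(\theta,1)$. Put $\psi:=\log\max_{i\neq j}|y_i|$, $O:=\{\psi<\ell\log\theta'\}$, $\Lambda:=(n+1)/\log(\theta'/\theta)$ and
$$\varphi_1:=\Lambda\max(\psi-\ell\log\theta,0)-1.$$
Then $\varphi_1=-1<f'_\ell$ on $\Delta_\ell$, and $\varphi_1=(n+1)\ell-1>f'_\ell$ on $\partial O$. By \eqref{eq_CP} and \eqref{eq_Dem},
$$\int_{\Delta_\ell}S'\wedge(\ddc f'_\ell)^{p-1}\leq\Lambda^{p-1}\mathcal L(S',\psi,\ell\log\theta').$$
The right-hand side tends to $\Lambda^{p-1}\mathcal L(S',0)=0$. When $p=1$, $S'$ is a measure and $\mathcal L(S',0)$ means $S'(\{0\})$.
\end{proof}

\section{Proofs of the main results}\label{Proofs}

\noindent{\bf Proof of Theorem \ref{thm_dichotomy}.}
It suffices to prove the limit for compact sets $Y\subset X\setminus E$. The statement on pluripolar sets then follows because $T$ has no mass on $E$. The case of a finite $E$ follows from \eqref{eq_Skoda}. We assume that the limit fails and construct a nonzero invariant closed current.

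\smallskip
\noindent{\bf Step 1: concentration of mass.}
There are a flow box, a number $\eta>0$, a sequence $\ell_j\to\infty$, directed harmonic currents $T_j$ of mass $1$, $\omega$-psh functions $u_j$ with $\max u_j=0$, and compact sets
$$K_j\subset\B_{1/2}\cap\{u_j<-2\ell_j\}\qquad\text{with}\quad\|T_j\|_{K_j}\geq\eta.$$
We may assume that $u_j$ is smooth. Indeed, a late term of a smooth decreasing approximation is still $<-2\ell_j$ on $K_j$, and we subtract its nonnegative maximum.

Let $\sigma_j$ be the convolution of $(T_j\wedge\omega)|_{K_j}$ with a smooth probability density bounded by twice the uniform density of $\B_{\epsilon_j}$. Here $\epsilon_j<\epsilon_0$ is so small that $\sigma_j$ is supported in $\B_1\cap\{u_j<-2\ell_j\}$. The mass $\|\sigma_j\|$ lies in $[\eta,1]$. By Yau's theorem \cite{Yau} there is a smooth $\omega$-psh function $\psi_j$ with
$$(\omega+\ddc\psi_j)^n=\tfrac12\sigma_j+\big(1-\tfrac12\|\sigma_j\|\big)\omega^n,\qquad\max\psi_j=0.$$
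The $\omega$-psh function $w_j:=(u_j+\psi_j)/2$ satisfies
\begin{equation}\label{eq_w}
\int|w_j|\,\omega^n\leq c,\qquad w_j<-\ell_j\ \text{ on }{\rm supp}\,\sigma_j,\qquad(\omega+\ddc w_j)^n\geq2^{-n-1}\sigma_j.
\end{equation}
The function
$$f_j:=\log\big(e^{w_j}+e^{2w_j+\ell_j}\big)=w_j+\log\big(1+e^{w_j+\ell_j}\big)$$
is $2\omega$-psh. With the notation of Proposition \ref{prop_Kis}, define
$$V_j:=\widehat f_j,\qquad g_j:=V_j-w_j,\qquad\Theta_j:=(2A+1)\omega+\ddc(w_j+V_j).$$
Then $g_j\geq V_j-f_j\geq0$. By Part 2) of that proposition, \eqref{eq_H} holds in every flow box with $c_0$ independent of $j$. Also
$$\Theta_j\geq\omega,\qquad\Theta_j\geq\omega+\ddc w_j,\qquad\Theta_j\geq\ddc g_j.$$

\smallskip
\noindent{\bf Step 2: choice of the dimension.}
For $0\leq q\leq n$ consider the property
$$({\rm P}_q)\qquad\lim_{j\to\infty}\int_{Y\cap\{g_j\leq s\}}\Theta_j^q\wedge\omega^{n-q}=0\quad\text{for all $s$ and all compact } Y\subset X\setminus E.$$
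Since $g_j\geq f_j-w_j\geq w_j+\ell_j$, we have $\{g_j\leq s\}\subset\{w_j\leq s-\ell_j\}$. So $({\rm P}_0)$ holds by \eqref{eq_w}.

On the support of $\sigma_j$ we have $f_j-w_j\leq\log2$. Part 1) of Proposition \ref{prop_Kis} then gives $g_j\leq|M_1f_j-f_j|+c$ there. Proposition \ref{prop_flat}, applied to $T_j$ and $f_j/2$, shows that $\int g_j\,d\sigma_j\leq c$. Hence $\sigma_j\{g_j\leq s_0\}\geq\eta/2$ for some $s_0$ independent of $j$. By \eqref{eq_w}, $({\rm P}_n)$ fails.

Let $q\geq1$ be the smallest integer for which $({\rm P}_q)$ fails. By $({\rm P}_{q-1})$ and Proposition \ref{prop_tangent}, in every flow box and for every $s$,
\begin{equation}\label{eq_dir}
\lim_{j\to\infty}\int_{\B_1\cap\{g_j\leq s\}}\Theta_j^q\wedge\beta'^{\,n-q}=0.
\end{equation}
For $q=n$ this would imply $({\rm P}_n)$. So $p:=n-q$ satisfies $1\leq p\leq n-1$. After passing to a subsequence, there are a compact set $Y_1\subset X\setminus E$ and numbers $s_1,\eta_1>0$ with
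\begin{equation}\label{eq_mass}
\int_{Y_1\cap\{g_j\leq s_1\}}\Theta_j^q\wedge\omega^p\geq\eta_1\qquad\text{for all } j.
\end{equation}

\smallskip
\noindent{\bf Step 3: the limit current.}
For integers $k\geq1$ put
$$S_{j,k}:=e^{-g_j/k}\,\Theta_j^q.$$
These forms are strongly positive, increase with $k$, and have mass at most $(2A+1)^q$. Along a diagonal subsequence in $j$ they converge to currents $S_k$. The $S_k$ increase to a strongly positive current $S$ of bidimension $(p,p)$. By \eqref{eq_mass}, the mass of $S$ on $Y_1$ is at least $e^{-s_1}\eta_1$.

In a flow box, \eqref{eq_dir} gives $\int_{\B_1}S_k\wedge\beta'^{\,p}\leq c\,e^{-s/k}$ for every $s$. Hence $S\wedge\beta'^{\,p}=0$ on $\B_1$. This says that the diagonal coefficients of $S$ which involve $dz$ vanish. The matrix of coefficients is positive semi-definite, so all coefficients involving $dz$ vanish. Thus $i_vS=0$ on $X\setminus E$.

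\smallskip
\noindent{\bf Step 4: $S$ is closed.}
By Stokes' formula, $\int\ddc(e^{-g_j/k})\wedge\Theta_j^q\wedge\omega^{p-1}=0$. Expanding, and using $\ddc g_j\leq\Theta_j$, we get
$$\int e^{-g_j/k}\,dg_j\wedge d^cg_j\wedge\Theta_j^q\wedge\omega^{p-1}=k\int e^{-g_j/k}\,\ddc g_j\wedge\Theta_j^q\wedge\omega^{p-1}\leq k(2A+1)^{q+1}.$$
A smooth $(p-1,p)$-form is a finite sum of forms $\overline\gamma\wedge\Gamma$, with $\gamma$ of bidegree $(1,0)$ and $\Gamma$ strongly positive of bidegree $(p-1,p-1)$. We have $\partial S_{j,k}=-k^{-1}e^{-g_j/k}\partial g_j\wedge\Theta_j^q$. The Cauchy--Schwarz inequality gives
$$\big|\langle\partial S_{j,k},\overline\gamma\wedge\Gamma\rangle\big|\leq{c\over k}\,\big(k(2A+1)^{q+1}\big)^{1/2}\Big(\int\Theta_j^q\wedge\omega^p\Big)^{1/2}\leq{c'\over\sqrt k},$$
where $c,c'$ depend on $\gamma,\Gamma$ but not on $j,k$. Letting $j\to\infty$ and then $k\to\infty$, we obtain $\partial S=0$. Since $S$ is real, it is closed.

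By the Skoda--El Mir theorem \cite[Chapter III]{D3}, the restriction ${\bf 1}_{X\setminus E}S$ is also closed. By Step 3 it is a nonzero invariant closed current, which contradicts the hypothesis.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thm_closed}.}
Let $S$ be an invariant closed current of bidimension $(p,p)$. Suppose $b:=\mathcal L(S,a)>0$ at a point $a\notin E$. Then $L_a\subset\{\mathcal L(S,\cdot)\geq b\}$, which is a proper analytic subset of $X$ by Siu's theorem \cite{Siu}. This is excluded. So the Lelong numbers of $S$ vanish outside $E$, and by Proposition \ref{prop_Lelong} they vanish on $E$ as well.

Let $v$ be a local generator of $\Fc$ and $\Omega$ a local holomorphic volume form. The forms $e=i_v\Omega$ are local frames of $K_X\otimes T_\Fc$. Consider the connections $\nabla e=\vartheta\otimes e$ on this line bundle, with $\vartheta$ of bidegree $(1,0)$, such that
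$$de=\vartheta\wedge e,\qquad\text{that is,}\quad\vartheta(v)={\rm div}_\Omega\,v.$$
This condition is independent of the frame, is preserved by convex combinations, and can be met locally on $X\setminus E$. By a partition of unity there is such a connection on $X\setminus E$ which, near each singular point, is given by
$$\vartheta=({\rm div}\,v)\,\|v\|^{-2}\sum\overline{\lambda_iz_i}\,dz_i.$$
The $(1,1)$-part of its curvature is $\overline\partial\vartheta$, and $i_v\overline\partial\vartheta=-\overline\partial(\vartheta(v))=0$. So the top-degree current $S\wedge(\overline\partial\vartheta)^p$ is annihilated by $i_v$, and therefore vanishes on $X\setminus E$.

Near each singular point replace $\vartheta$ by $\chi(\|z\|/r)\vartheta$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We get a smooth connection on $X$. Its curvature has no $(0,2)$-part and is $O(r^{-2})$ on the balls $B(a,2r)$, $a\in E$. Hence
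$$\big|\{S\}\cdot c_1(\det N_\Fc)^p\big|\leq c\sum_{a\in E}r^{-2p}\int_{B(a,2r)}S\wedge\omega^p.$$
The right-hand side tends to $0$ with $r$, since the Lelong numbers vanish. As $\det N_\Fc$ is ample, $S=0$.
\hfill$\square$

\medskip
\noindent{\bf End of the proof of Theorem \ref{thm_main}.}
The Zariski closure of a leaf is invariant, so every leaf is Zariski dense. The bundle $\det N_\Fc$ is ample and $E$ is finite. Apply Theorem \ref{thm_closed} and then Theorem \ref{thm_dichotomy}.
\hfill$\square$

\section{Application: recurrence of leaves}\label{Application}

In this section $\Fc$ is a foliation on $\P^n$ with finite singular set $E$. If the leaf $L_a$ is hyperbolic, let $\phi_a:\D\to L_a$ be a universal covering with $\phi_a(0)=a$. Its {\it Nevanlinna currents} are
$$\tau_{a,r}:={1\over m_a(r)}(\phi_a)_*\Big(\log^+{r\over|\zeta|}\Big),\qquad m_a(r):=\int_\D\log^+{r\over|\zeta|}\ \phi_a^*\omega,\qquad0<r<1.$$
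The following fact is known \cite{FS1,DS}. We recall its short proof.

\begin{lemma}\label{lem_Nev}
If $L_a$ is hyperbolic, every cluster value of $\tau_{a,r}$ as $r\to1$ is a directed harmonic current of mass $1$ supported in $\overline{L_a}$. Otherwise $\overline{L_a}$ supports a nonzero invariant closed current of bidimension $(1,1)$.
\end{lemma}

\begin{proof}
Suppose that $L_a$ is hyperbolic and that $m_a(r)$ is bounded. Then $\phi_a$ has bounded characteristic, so it has radial limits almost everywhere. If such a limit were outside $E$, the image of the radius would end in a single plaque and converge in $L_a$. This is impossible for a covering map. So one point of $E$ is the radial limit on a set of positive measure. By the uniqueness theorem for the Nevanlinna class $\phi_a$ is constant, which is absurd.

Thus $m_a(r)\to\infty$. The measure $\ddc\tau_{a,r}$ has total variation at most $2/m_a(r)$, and $i_v\tau_{a,r}=0$. So cluster values are $\ddc$-closed and directed. They have no mass on $E$ by \eqref{eq_Skoda}. If $L_a$ is not hyperbolic, it contains an entire curve, and we take an Ahlfors current of this curve.
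\end{proof}

The next definition is modelled on the visibility introduced in \cite{N1}. We use the Fubini--Study area in place of the Poincar\'e area.

\begin{definition}\rm
The {\it visibility} of a closed set $K\subset\P^n$ from a hyperbolic leaf $L_a$ is
$$N(a,K):=\limsup_{r\to1}\|\tau_{a,r}\|_K\in[0,1].$$
\end{definition}

\begin{theorem}\label{thm_visibility}
Assume that $\Fc$ has no nonzero invariant closed current, as is the case under the hypotheses of Theorem \ref{thm_main}. Then all leaves are hyperbolic, and the following holds.

\noindent 1) Let $K$ be a compact pluripolar set and $K_\delta$ its closed $\delta$-neighborhood. Then $\sup_{a\notin E}N(a,K_\delta)\to0$ as $\delta\to0$.

\noindent 2) For every $\eta>0$ there is $\ell$ such that
$$N\big(a,\{\|P\|\leq e^{-\ell\deg P}\}\big)\leq\eta$$
for all $a\notin E$ and all nonconstant homogeneous polynomials $P$ with $\max\|P\|=1$.

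\noindent 3) No leaf has pluripolar closure, and \eqref{eq_BW} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_Nev} the leaves are hyperbolic, and $N(a,K)\leq\sup_T\|T\|_K$ for every closed set $K$. Here $T$ runs over the directed harmonic currents of mass $1$, which form a compact set by \eqref{eq_Skoda}.

If Part 1) failed, there would be $\delta_j\to0$ and $T_j\to T$ with $\|T_j\|_{K_{\delta_j}}\geq\eta>0$. Then $\|T\|_K\geq\eta$, contrary to Theorem \ref{thm_dichotomy}. Part 2) is that theorem applied to $u=(\deg P)^{-1}\log\|P\|$.

For Part 3), note that $N(a,\overline{L_a})=1$. So $\overline{L_a}$ is not pluripolar by Part 1). By Part 2) with $\eta=1/2$, it is not contained in $\{\|P\|\leq e^{-\ell\deg P}\}$. This is \eqref{eq_BW} with $C=e^\ell$.
\end{proof}

\noindent{\bf End of the proof of Corollary \ref{cor_generic}.}
Let $\mathscr U$ be the set of foliations of degree $d$ with finite singular set and no nonzero invariant closed current. Theorems \ref{thm_dichotomy} and \ref{thm_visibility} apply to its members. The set $\mathscr U$ is open, because positive closed currents of mass $1$ form a compact set and the relation $i_vS=0$ passes to the limit in $(v,S)$.

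By Gehlawat and Nguy\^en \cite{GN}, almost every foliation of degree $d$ has only linearizable hyperbolic singularities. By Theorem \ref{thm_closed}, it remains to see that almost every foliation has only Zariski dense leaves. This is known, cf.\ \cite{CP}, and can be checked as follows. Fix $m\geq1$. Consider the triples $(v,x,P)$, where $v$ is a homogeneous vector field of degree $d$ on $\C^{n+1}$, $v(x)\wedge x\neq0$, $P\neq0$ is homogeneous of degree $m$, and $(v^kP)(x)=0$ for all $k\geq0$. They form a constructible set. Hence the fields having a leaf in a hypersurface of degree $m$ form a constructible set. By Loray and Rebelo \cite{LR}, for all $n,d\geq2$ there is a nonempty open set of foliations all of whose leaves are dense. So this constructible set lies in a proper algebraic subset, and the union over $m$ has measure zero.
\hfill$\square$

\begin{remark}\rm
Three questions are left open by this work.

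\noindent 1) The proof of \eqref{eq_main} is by contradiction and gives no rate. Is every $\omega$-psh function integrable with respect to $T\wedge\omega$?

\noindent 2) Suppose that a foliation on $\P^n$ has only hyperbolic singularities and that a directed harmonic current $T$ charges a pluripolar set. Theorem \ref{thm_main} provides a proper invariant subvariety of positive dimension. We do not know whether $T$ must charge such a subvariety.

\noindent 3) Linearizability is used in an essential way only in Proposition \ref{prop_Lelong}. It would be interesting to remove it there. Corollary \ref{cor_generic} already covers an open set of foliations, whether or not their singularities are linearizable.
\end{remark}

\end{document}
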